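\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the $k$-Fold Matroid Secretary Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{matroid secretary problem} asks for a heavy independent set to be chosen online from $n$ weighted elements presented in random order. Gujjar, Hua, Kleinberg, and Qiu~\cite{GHKQ25} achieve competitive ratio $1-O(\sqrt{\log(n)/k})$ on the $k$-fold union of any matroid $\calM$. We give a short proof of their theorem from the matroid axioms and a Chernoff bound, using a deterministic algorithm with a single loop. With a little more calculation, the same argument replaces $\log(n)$ by $\log(2r)$, where $r$ is the rank of $\calM$.
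\end{abstract}

\section{Introduction}

An instance of the secretary problem consists of a set $N$ of $n$ weighted elements and a family of feasible subsets. An algorithm sees the elements in uniformly random order and must take or discard each one before seeing the next, always keeping the taken set feasible. It is \emph{$\alpha$-competitive} if, for all weights, it collects in expectation at least an $\alpha$ fraction of the weight of the best feasible set.

When one element may be taken, the best ratio is $1/e$~\cite{Dyn63}. When $k$ may be taken, it is $1-\Theta(1/\sqrt{k})$~\cite{Kle05}. Gujjar, Hua, Kleinberg, and Qiu~\cite{GHKQ25} showed that ratios near $1$ remain possible for a much larger class of constraints.

\begin{definition}[$k$-Fold Union]
For a matroid $\calM \subseteq 2^N$, the family $\calM^k$ consists of all unions of $k$ independent sets of $\calM$. We set $\calM^0=\{\emptyset\}$.
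\end{definition}

\begin{theorem}\label{thm:main}
For every matroid $\calM$ of rank $r\ge1$ and every $k\ge1$, there is a deterministic $(1-10\sqrt{\ln(2rk)/k})$-competitive algorithm for $\calM^k$. Consequently, $\calM^k$ admits competitive ratio $1-O(\sqrt{\log(n)/k})$.
\end{theorem}

The second sentence is the main theorem of~\cite{GHKQ25}. It follows from the first when $k<n$, since then $2rk\le n^3$. When $k\ge n$, accepting every non-loop is feasible and gives ratio $1$.

To see the idea, suppose that $N$ is divided into $r$ parts and that $\calM$ allows one element from each. Sort a set into $r$ piles, one per part. The set lies in $\calM^k$ exactly when no pile is taller than $k$, so a random set can be analyzed with one Chernoff bound per pile. In a general matroid, the following quantity takes the place of the tallest pile's height.

\begin{definition}[Covering Number]
For a set $S$ without loops, $\varphi(S) \coloneqq \min\{j\ge0 : S\in\calM^j\}$.
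\end{definition}

Our observation is that $r$ piles suffice in \emph{every} matroid of rank $r$, provided that an element's pile may depend on what has been piled up before it. The augmentation axiom lets us spread any independent set over distinct piles while keeping each horizontal layer independent (Lemma~\ref{lem:piles}). The tallest pile then bounds the covering number.

The proof in~\cite{GHKQ25} controls $\varphi$ through the Nash-Williams--Edmonds covering theorem~\cite{Edm65} and a union bound over all flats, and its algorithm runs in doubling phases, each with its own subsamples and budget. We need none of these, nor the fact that $\calM^k$ is a matroid.

The proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:prelim} and~\ref{sec:alg}. Section~\ref{sec:sharp} is a supplement that reuses the same lemmas to remove $k$ from the logarithm. At $r=1$, this recovers the optimal rate of~\cite{Kle05}.

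\begin{theorem}\label{thm:sharp}
For every matroid $\calM$ of rank $r\ge1$ and every $k\ge1$, there is a deterministic $(1-10(1+\sqrt{\ln r})/\sqrt{k})$-competitive algorithm for $\calM^k$.
\end{theorem}

\subsection{Related Work}

The closest work is~\cite{GHKQ25}, which contains the only earlier proof of the theorem that we know of. We keep its plan of bounding two covering numbers: that of a sample of the optimum, and that of the elements the algorithm would like to accept. Our algorithm follows the template of Kesselheim, Radke, T\"onnis, and V\"ocking~\cite{KRTV14} for packing LPs, which re-solves a scaled problem at every arrival. We also follow them in exposing the arrivals backwards and adding up the losses step by step.

The piles have several relatives. Karger~\cite{Kar98} studies base packings in a random sample of a matroid by exposing disjoint bases one at a time and augmenting; Lemma~\ref{lem:sample} is a covering counterpart of that argument. B\'erczi, Livanos, Soto, and Verdugo~\cite{BLSV25} label the current optimum by $1,\dots,r$ in reverse time, and the assignment to piles in Lemma~\ref{lem:accept} is a labeling in this spirit. Tableaux filled with matroid elements also appear in the study of rank partitions~\cite{Ber11}.

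Unions of $k$ copies of a matroid were studied earlier for contention resolution~\cite{CSZ24} and prophet inequalities~\cite{AGP25}. The matroid secretary conjecture~\cite{BIK07} was recently proved by Singla~\cite{Sin26}, and the optimal ratio $1/e$ was obtained by Huang~\cite{Hua26}; see also~\cite{ABH26}. Those guarantees do not tend to $1$ with $k$, and we do not use them. Ortiz-Angel and Soto~\cite{OS26} asked whether $k\ge\log r$ could replace $k\ge\log n$ in the constant-ratio consequence of~\cite{GHKQ25}. Theorem~\ref{thm:sharp} shows that the ratio tends to $1$ as soon as $k/\log(2r)\to\infty$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Secretary Problem.}
Each $x\in N$ has a weight $w(x)\ge0$, and $w(S)\coloneqq\sum_{x\in S}w(x)$. The algorithm knows $\calM$ and $k$, and learns each weight on arrival. We write $x_1,\dots,x_n$ for the arrival order and put $S_t\coloneqq\{x_1,\dots,x_t\}$. The later arrivals $x_{t+1},\dots,x_n$ determine $S_t$, and conditioned on them, $x_t$ is uniform in $S_t$. We fix a max-weight set $\OPT\in\calM^k$.

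\paragraph{Matroids.}
A \emph{matroid} is a nonempty family $\calM\subseteq2^N$ of \emph{independent} sets that is closed under taking subsets and satisfies \emph{augmentation}: if $I,J\in\calM$ and $|I|<|J|$, then $I\cup\{x\}\in\calM$ for some $x\in J\setminus I$. Its \emph{rank} $r$ is the largest size of an independent set. A \emph{loop} is an element that lies in no independent set.

\paragraph{Concentration.}
We use the Chernoff bound under the hypothesis of Panconesi and Srinivasan~\cite{PS97}, and include the standard proof.

\begin{fact}\label{fact:chernoff}
Let $X$ be a sum of $\{0,1\}$-valued random variables $X_1,\dots,X_m$ such that, for all $A\subseteq[m]$, $\Pr[X_i=1\text{ for all }i\in A]\le\prod_{i\in A}p_i$. If $\mu>0$ and $\sum_ip_i\le\mu$, then for all $a\ge0$,
\[
\Pr\big[X\ge(\sqrt\mu+a)^2\big]\;\le\; e^{-a^2}.
\]
\end{fact}
\begin{proof}
Let $\delta=a/\sqrt\mu$. Expanding $\prod_i(1+\delta X_i)$ gives $\E[(1+\delta)^X]\le\prod_i(1+\delta p_i)\le e^{\delta\mu}$. By Markov's inequality and $\ln(1+\delta)\ge\delta/(1+\delta)$, we get $\Pr[X\ge(1+\delta)^2\mu]\le e^{\delta\mu-\delta(1+\delta)\mu}=e^{-a^2}$.
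\end{proof}

\section{Algorithm}\label{sec:alg}

Let $\varepsilon\coloneqq\sqrt{\ln(2rk)/k}$. We may assume $k<n$ and $\varepsilon<1/10$, since Theorem~\ref{thm:main} is trivial otherwise. Put $s\coloneqq\lceil8\varepsilon n\rceil$, and define the \emph{capacities}
\begin{equation}\label{eq:cap}
k_t\coloneqq0\quad\text{for }t\le s,\qquad\qquad k_t\coloneqq\Big\lfloor k\big(\sqrt{t/n}+\varepsilon\big)^2\Big\rfloor\quad\text{for }t>s.
\end{equation}

\paragraph{Explanation of the Algorithm.}
At time $t$, Algorithm~\ref{alg:main} finds the max-weight subset $B_t$ of $S_t$ that lies in $\calM^{k_t}$, breaking ties by a fixed rule that ignores the arrival order. We call $x_t$ a \emph{candidate} if $x_t\in B_t$. Every candidate that fits is accepted. The capacity $k_t$ slightly exceeds the proportional share $kt/n$, and skipping the first $s$ arrivals pays for the excess.

\begin{algorithm}[ht]
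\caption{Secretary algorithm for $\calM^k$ with capacities $k_1,\dots,k_n$.}\label{alg:main}
$\ALG\gets\emptyset$\;
\For{$t=1,\dots,n$}{
  $B_t\gets$ the max-weight subset of $S_t$ in $\calM^{k_t}$\;
  \lIf{$x_t\in B_t$ \emph{and} $\ALG\cup\{x_t\}\in\calM^k$}{$\ALG\gets\ALG\cup\{x_t\}$}
}
\Return $\ALG$\;
\end{algorithm}

\paragraph{Analysis.}
We show that every step after the first $s$ earns nearly a $1/n$ share of the optimum. There are two reasons: $B_t$ is usually at least as heavy as $\OPT\cap S_t$ (Lemma~\ref{lem:sample}), and a candidate usually fits (Lemma~\ref{lem:accept}).

\begin{proposition}\label{prop:step}
With the capacities~\eqref{eq:cap}, every $t>s$ satisfies
\[
\E\big[w(x_t)\cdot\I(x_t\in\ALG)\big]\;\ge\;(1-\varepsilon^2)(1-\varepsilon)\cdot w(\OPT)/n.
\]
\end{proposition}

The three lemmas below hold for all $n,k\ge1$ and all nonnegative integer capacities. Consider distinct elements stacked in $r$ piles, some possibly empty. For $j\ge1$, \emph{layer} $j$ is the set of elements that are $j$th from the bottom of their pile. Call the piles \emph{valid} if every layer is independent. The layers then show that the covering number of the stacked set is at most the height of the tallest pile.

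\begin{lemma}\label{lem:piles}
Given $r$ valid piles and an independent set $J$ disjoint from them, the elements of $J$ can be assigned to distinct piles so that placing any subset of $J$ on top of the assigned piles leaves the piles valid.
\end{lemma}
\begin{proof}
Let $h_j$ be the number of piles of height at least $j$, so $h_0=r$ and layer $j$ has $h_j$ elements. We proceed in steps $j=1,2,\dots$, ensuring that at most $h_{j-1}$ elements of $J$ are unassigned before step $j$. This holds initially because $|J|\le r$.

Let $J'$ be the unassigned set at step $j$. If $|J'|\le h_j$, do nothing. Otherwise, repeated augmentation gives $|J'|-h_j\le h_{j-1}-h_j$ elements of $J'$ whose union with layer $j$ is independent. Exactly $h_{j-1}-h_j$ piles have height $j-1$, so we can assign these elements to distinct piles of that height. This leaves $h_j$ elements unassigned.

Eventually $h_j=0$, so all of $J$ gets assigned. An element assigned at step $j$ lands in layer $j$ if it is placed, so every layer stays independent.
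\end{proof}

Below, all partitions and all assignments from Lemma~\ref{lem:piles} are chosen by fixed deterministic rules.

\begin{lemma}\label{lem:sample}
Let $T\subseteq U\subseteq N$ with $T\in\calM^k$, and let $p>0$. Let $S$ be a uniformly random subset of $U$ of a given size, which is at most $p|U|$. Then for all $a\ge0$,
\[
\Pr\big[\varphi(T\cap S)\ge(\sqrt{pk}+a)^2\big]\;\le\; re^{-a^2}.
\]
\end{lemma}
\begin{proof}
Partition $T$ into nonempty independent sets $J_1,\dots,J_m$ with $m\le k$. Start with empty piles. For $i=1,\dots,m$, assign $J_i$ by Lemma~\ref{lem:piles} and then place $J_i\cap S$. This stacks $T\cap S$ in valid piles.

Fix a pile, and let $y_i$ be the element of $J_i$ assigned to it, or a fixed element of $J_i$ if there is none. The final height of the pile is at most $\sum_i\I(y_i\in S)$. Test the elements of $T$ for membership in $S$ one at a time, going through $J_1,\dots,J_m$ in order and beginning each $J_i$ with $y_i$. Each test is of a new element determined by the earlier answers, so by symmetry the sequence of answers is distributed as if the testing order were fixed. The tests of $y_1,\dots,y_m$ occupy fixed positions in this sequence. Hence, for $A\subseteq[m]$, the probability that $y_i\in S$ for all $i\in A$ equals the probability that $|A|$ fixed elements all lie in $S$, which is at most $p^{|A|}$. Apply Fact~\ref{fact:chernoff} with $\mu=pk$, and take a union bound over the $r$ piles.
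\end{proof}

\begin{lemma}\label{lem:accept}
If $0\le a<\sqrt k$ and $\sum_{u<t}k_u/u\le(\sqrt k-a)^2$, then
\[
\E\big[w(x_t)\cdot\I(x_t\in\ALG)\big]\;\ge\;(1-re^{-a^2})\cdot\E[w(B_t)]/t.
\]
\end{lemma}
\begin{proof}
Condition on $x_t,\dots,x_n$, which determines whether $x_t$ is a candidate. Start with empty piles, and reveal $x_u$ for $u=t-1,\dots,1$ in turn. Just before $x_u$ is revealed, we know $S_u$ and $B_u$, and the piles contain no element of $S_u$. Partition $B_u$ into at most $k_u$ independent sets, and assign each of them separately to the current piles by Lemma~\ref{lem:piles}. Now reveal $x_u$, and place it on its assigned pile if it lies in $B_u$. This stacks all candidates earlier than $x_t$ in valid piles.

At step $u$, each pile is assigned at most $k_u$ elements, and $x_u$ is uniform among $u$ elements. So a fixed pile grows with probability at most $k_u/u$, whatever was revealed before. By the chain rule, Fact~\ref{fact:chernoff} applies with $p_u=k_u/u$ and $\mu=(\sqrt k-a)^2$. Thus, with probability at least $1-re^{-a^2}$, every pile has height less than $k$. In that case the earlier candidates form a set in $\calM^{k-1}$, so $x_t$ is accepted if it is a candidate. Removing the conditioning proves the lemma, because $\E[w(x_t)\cdot\I(x_t\in B_t)]=\E[w(B_t)]/t$.
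\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Take $a=\varepsilon\sqrt k$, so that $re^{-a^2}=1/(2k)\le\varepsilon^2$. By Lemma~\ref{lem:sample} with $T=\OPT$, $U=N$, and $p=t/n$, we have $\OPT\cap S_t\in\calM^{k_t}$ except with probability at most $\varepsilon^2$. Whenever this holds, $w(B_t)\ge w(\OPT\cap S_t)$. Since $t/n\ge\varepsilon$, it follows that
\[
\E[w(B_t)]\;\ge\;(t/n-\varepsilon^2)\cdot w(\OPT)\;\ge\;(1-\varepsilon)(t/n)\cdot w(\OPT).
\]
It remains to check the hypothesis of Lemma~\ref{lem:accept}. For $u>s$ we have $\varepsilon\sqrt{n/u}\le1$, and hence $k_u/u\le(k/n)(1+\varepsilon\sqrt{n/u})^2\le(k/n)(1+3\varepsilon\sqrt{n/u})$. Using $\sum_{u\le n}u^{-1/2}\le2\sqrt n$,
\[
\sum_{u=1}^n\frac{k_u}{u}\;\le\;k\Big(1-\frac sn+6\varepsilon\Big)\;\le\;k(1-2\varepsilon)\;\le\;(\sqrt k-a)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
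The accepted set is feasible by construction. Sum Proposition~\ref{prop:step} over $t>s$. Since $1/n<1/k\le2\varepsilon^2$, the competitive ratio is at least
\[
(1-8\varepsilon-1/n)(1-\varepsilon^2)(1-\varepsilon)\;\ge\;1-9\varepsilon-3\varepsilon^2\;\ge\;1-10\varepsilon.\qedhere
\]
\end{proof}

\begin{remark}
Matroid union theory is useful for implementing the algorithm. Each $\calM^j$ is a matroid, and membership in it can be tested in polynomial time from an independence oracle for $\calM$~\cite{Edm65}. So $B_t$ can be found greedily, using only weight comparisons and independence queries on elements that have arrived.
\end{remark}

\section{Removing \texorpdfstring{$k$}{k} from the Logarithm}\label{sec:sharp}

The factor $k$ inside the logarithm came from making both failure probabilities small at every step. It disappears if we integrate the tail bounds instead.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
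Run Algorithm~\ref{alg:main} with $k_t\coloneqq\lfloor kt/n\rfloor$ for all $t$. Put $g(a)\coloneqq\min\{1,re^{-a^2}\}$ and $\gamma\coloneqq1+\sqrt{\ln r}$. Since $g(\sqrt{\ln r}+b)\le e^{-b^2}$ for $b\ge0$, we have $\int_0^\infty g(a)\,da\le\gamma$.

Fix $t$ and let $\mu=kt/n$. Keeping the $k_t$ heaviest parts in a partition of $\OPT\cap S_t$ into the fewest independent sets shows that $w(B_t)\ge\theta\cdot w(\OPT\cap S_t)$. Here $\theta\coloneqq\min\{1,k_t/\varphi(\OPT\cap S_t)\}$, with $\theta=1$ if the set is empty. Therefore
\begin{equation}\label{eq:theta}
\frac{\E[w(B_t)]}{t}\;\ge\;\frac1n\sum_{x\in\OPT}w(x)\cdot\E[\theta\mid x\in S_t].
\end{equation}
Fix $x\in\OPT$ and condition on $x\in S_t$. Let $T=\OPT\setminus\{x\}$ and $Y=\max\{0,\sqrt{\varphi(T\cap S_t)}-\sqrt\mu\}$. Lemma~\ref{lem:sample}, applied with $U=N\setminus\{x\}$, $S=S_t\setminus\{x\}$, and $p=t/n$, gives $\Pr[Y\ge a]\le g(a)$ for $a>0$. So $\E[Y]\le\gamma$. Also $\varphi(\OPT\cap S_t)\le1+(\sqrt\mu+Y)^2$ and $k_t\ge\mu-1$. For $\mu\ge1$, this yields
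\[
1-\theta\;\le\;\frac{2+Y(2\sqrt\mu+Y)}{1+(\sqrt\mu+Y)^2}\;\le\;\frac2\mu+\frac{2Y}{\sqrt\mu}\;\le\;\frac{2+2Y}{\sqrt\mu},
\]
and the final bound is trivial for $\mu<1$. Thus~\eqref{eq:theta} gives $\E[w(B_t)]/t\ge(1-\alpha_t)\cdot w(\OPT)/n$, where $\alpha_t\coloneqq4\gamma\sqrt{n/(kt)}$.

Next let $z_t=(n-t+1)/n$. Then $\sum_{u<t}k_u/u\le k(1-z_t)\le k(1-z_t/2)^2$, so Lemma~\ref{lem:accept} applies with $a=z_t\sqrt k/2$. Writing $\beta_t\coloneqq g(z_t\sqrt k/2)$, we obtain
\[
\E\big[w(x_t)\cdot\I(x_t\in\ALG)\big]\;\ge\;(1-\beta_t)\cdot\E[w(B_t)]/t\;\ge\;(1-\alpha_t-\beta_t)\cdot w(\OPT)/n.
\]
Finally, $\sum_{t\le n}t^{-1/2}\le2\sqrt n$ and $g$ is nonincreasing, so
\[
\frac1n\sum_{t=1}^n\alpha_t\;\le\;\frac{8\gamma}{\sqrt k}
\qquad\text{and}\qquad
\frac1n\sum_{t=1}^n\beta_t\;\le\;\int_0^1g(z\sqrt k/2)\,dz\;\le\;\frac{2\gamma}{\sqrt k}.
\]
Summing over $t$ gives $\E[w(\ALG)]\ge(1-10\gamma/\sqrt k)\cdot w(\OPT)$.
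\end{proof}

\end{document}
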